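# Operational Models for All Refinable μspec Axioms: Optimal Size and Exact Conversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godbole, Manerkar and Seshia convert μspec axioms into finite-state operational models that are sound, and complete up to a reordering bound $t$. Their axioms must be universal, extensible and refinable. We remove the first two hypotheses and show that the third cannot be removed. For every fixed refinable semantics, our model has history $t$ and $O(t\log t)$ bits of control state, and its transition circuit is generated in time polynomial in $t$. The history is optimal, and so is the number of bits up to a constant factor.

We then remove the reordering bound. For each history $h$ we construct the most permissive sound model, using polynomially many bits in $h$. For universal axioms with $k$ variables, the best possible degree is $\Theta(\sqrt k)$. Finally, we characterize the refinable semantics that have an exactly equivalent model. Recognizing them is $\Pi_2^p$-complete for $\exists^*\forall^*$ axioms, and undecidable once $\forall\exists$ axioms are admitted.

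## I. Introduction

An axiomatic model of a processor says which complete executions are allowed. An operational model produces executions step by step, which is the form that model checkers need. Godbole, Manerkar and Seshia [1] studied automatic translation from the first form to the second for μspec [2], a first-order language for microarchitectural orderings.

They asked for an equivalent model with finite control and bounded history, and showed that one need not exist. Their main theorem [1, Thm. 2] therefore asks only that the model be sound and produce all allowed $t$-reordering bounded traces. It provides such a model when the axioms are universal, extensible and refinable. This excludes natural axioms. For example, the read-values axiom in their case study has prefix $\forall\exists\forall$, and is handled there only for programs of bounded size. The theorem also leaves open how small the models can be, and when exact equivalence is possible.

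This paper contributes the following.

- Every refinable semantics has a sound and $t$-complete model with history $t$ and $2^{O(t\log t)}$ states (Theorem 3).
- Refinability cannot be dropped (Theorem 1), and history $t$ and $t!$ states can be necessary (Theorem 2).
- For a refinable semantics, one model with history $h$ and $2^{h^{O(1)}}$ states generates every trace that any sound model with history $h$ generates. For universal axioms we determine the optimal degree up to a constant factor (Theorem 4).
- We characterize when exact conversion is possible, and determine where this property becomes undecidable (Theorem 5).

**Outline.** §II and §III recall the setting of [1], and §IV gives two impossibility results. §V presents the main conversion. §VI removes the reordering bound, and §VII treats exact conversion. §VIII discusses related work and §IX concludes. The proofs are in the Appendix.

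**Challenges.** Without extensibility, an instruction can constrain instructions that finished arbitrarily long ago. Encoding traces as words and applying Büchi's theorem deals with this, but each quantifier alternation may then cost a further exponential in $t$. We avoid that cost with two locality arguments. They separate a small part of the past, which is stored exactly, from the rest, for which a few logical properties suffice.

## II. μspec Syntax and Semantics

### A. Programs and axioms

Fix $n$ cores, a finite set $\mathbb O$ of operations and a set of $s$ stages. A *program* assigns a word over $\mathbb O$ to each core. An *instruction* $x$ consists of a core, a position in that core's word (its *label*), and the operation $\mathrm{op}(x)$ there. We write $x<_r y$ if $x$ precedes $y$ on the same core. Each instruction $x$ has an *event* $x.\mathsf S$ for each stage $\mathsf S$.

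A *graph* of a program is a directed acyclic graph on its events, and $\mathsf{hb}$ is its transitive closure. An *axiom* is a prenex first-order sentence about instructions. Its atoms are $x<_r y$, $\mathsf{hb}(x.\mathsf S,y.\mathsf T)$, and fixed relations on $\mathbb O$ applied to the operations of instructions. A *semantics* $\mathcal A$ is a finite set of axioms, and a graph is *valid* if it satisfies all of them.

As in [1], different variables of an axiom take different values. A universal sentence in the ordinary convention, with equality, is equivalent to finitely many universal axioms, one for each way of identifying variables. We use such sentences as abbreviations.

### B. Refinability and extensibility

A *trace* of a program is a linear order of its events, regarded as a graph. A semantics is *refinable* if all linearizations of valid graphs are valid. In that case, the linearizations of valid graphs are exactly the valid traces. Axioms in which $\mathsf{hb}$ occurs only positively are refinable.

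Suppose a program is split into two by cutting each core's word. Given graphs $G'$ of the first part and $G''$ of the second, $G'\triangleright G''$ is their union with all of $G'$ ordered before all of $G''$. An axiom is *extensible* if it holds in $G'\triangleright G''$ whenever it holds in $G'$ and $G''$. A semantics is extensible if its axioms are.

Let $\mathrm{Tot}$ be the universal axioms stating that any two distinct events are comparable under $\mathsf{hb}$. They are extensible, and every semantics containing them is refinable.

## III. Operational Models, Soundness and Completeness

A *model* has a finite set $Q$ of control states, including an initial state and an absorbing final state. For each core it has a one-way head on the core's word and an initially empty buffer. A transition is enabled by the control state and the instructions or end markers under the heads. It performs one of four actions:

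- $\mathsf{right}(c)$ appends the instruction under head $c$ to buffer $c$ and advances the head;
- $\mathsf{sched}(c,j,\mathsf S)$ emits stage $\mathsf S$ of entry $j$ of buffer $c$;
- $\mathsf{drop}(c,j)$ deletes that entry;
- $\mathsf{stay}$ changes only the control state.

The *history* $h\in\mathbb N\cup\{\infty\}$ bounds the length of each buffer. The model *generates* the event sequences of those runs that reach the final state. It is *sound* if it generates only linearizations of valid graphs, and *complete* if it generates all of them. The models we construct never inspect labels, but our lower bounds allow models to do so.

In a trace, let $\mathrm{start}(x)$ and $\mathrm{end}(x)$ be the positions of the first and last events of $x$. Put $J(x)=[\mathrm{start}(x),\max_{y\le_r x}\mathrm{end}(y)]$. Instructions $x,y$ are *coupled* if $J(x)$ meets $J(y)$. The trace is *$t$-reordering bounded*, or *$t$-bounded*, if the labels of $x<_r z$ differ by less than $t$ in each of two cases:

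1. $\mathrm{start}(z)<\mathrm{end}(x)$;
2. some instruction is coupled with both $x$ and $z$.

A model is *$t$-complete* if it generates all $t$-bounded linearizations of valid graphs.

In asymptotic bounds we take $t,h\ge2$. Hidden constants may depend on the semantics, cores, operations and stages, but never on the program.

## IV. Two Impossibility Results

### A. Refinability is needed

The following fooling-set argument (cf. [5]) is used here and in §VI.

**Lemma 1.** Let $o\in\mathbb O$. For $a$ in a finite set $K$, let $u_a,v_a\in\mathbb O^*$ have lengths $\ell$ and $m-\ell-1$. Fix an order of the pairs (label, stage), and let $\sigma_{ab}$ be the trace it induces on the single-core program $u_a\,o\,v_b$. If a model with history $h$ generates $\sigma_{ab}$ exactly when $a=b$, then
$$|K|\le |Q|\,(sm+1)\min\{2^\ell,(\ell+1)^h\}.$$

Without refinability, a valid graph can hide a matching between distant instructions in its missing edges. A model must then check that such a matching exists.

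**Theorem 1.** Some universal, extensible semantics has no sound and $3$-complete finite-state model, even with $h=\infty$.

### B. A lower bound on size

The next bound uses the axioms and the argument of [1, Thm. 1], with $\mathrm{Tot}$ added and a sharper count.

**Theorem 2.** There is a universal, extensible, refinable semantics such that, for every $t$, each sound and $t$-complete model has history at least $t$ and at least $t!$ states.

## V. Converting Arbitrary Refinable Axioms

### A. Traces as words

**Definition 1 (Width).** The *width* of a trace is
$$\max_z\ \bigl|\{x\le_r z:\mathrm{end}(x)\ge\mathrm{start}(z)\}\bigr|,$$
or $0$ if the trace is empty.

We describe runs by words over the letters $\mathsf{fetch}(c,o)$ and $\mathsf{emit}(c,j,\mathsf S)$. The first appends a new instruction with operation $o$ to buffer $c$. The second emits stage $\mathsf S$ of entry $j$ of buffer $c$, and deletes the entry if it has no stages left.

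A word is *$h$-legal* if no buffer ever exceeds length $h$, and each $\mathsf{emit}$ names an existing entry and a stage not yet emitted for it. It is an *$h$-code* if, in addition, all buffers end empty. A code determines a program and a trace, and we call it valid if that trace is valid.

Each position of a legal word belongs to one instruction. The *hull* of an instruction is the smallest interval containing its positions. The *span* of a code is the largest size of a hull.

**Lemma 2.**

(a) Every trace generated with history $h$ has width at most $h$.

(b) Every trace of width at most $h$ has an $h$-code. Every $t$-bounded trace has a $t$-code of span at most $nt(s+2)$.

(c) A finite automaton with $N$ states that accepts only $h$-codes yields a model with history $h$ and $N\cdot2^{O(h)}$ states that generates exactly their traces.

Regard a code as a structure on its positions. It has the order $<$, the relation $\sim$ of belonging to the same instruction, and unary predicates for the letters *with the index $j$ erased*. This signature does not depend on $h$.

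Represent each instruction by its fetch position. Then $<_r$ and the relations on operations are expressed by $<$ and the letter predicates. The atom $\mathsf{hb}(x.\mathsf S,y.\mathsf T)$ says that there are positions $p<p'$ with $p\sim x$ and $p'\sim y$ that emit $\mathsf S$ and $\mathsf T$. Hence one first-order sentence $\Phi$, independent of $h$, holds in exactly the valid codes.

### B. Separating local and global constraints

Cut a code of span at most $L$ into *chunks* of $L$ consecutive positions, the last possibly shorter. Let $\kappa(x)$ be the number of the chunk containing $x$. Then $x\sim y$ implies $|\kappa(x)-\kappa(y)|\le1$. We allow formulas to test $\kappa(y)=\kappa(x)+\delta$ for fixed integers $\delta$.

A formula with at least one free variable is *$d$-local* if it forces its free variables to lie pairwise at most $d$ chunks apart, and its quantifiers are restricted to positions at most $d$ chunks from every free variable. A local formula $\theta(y)$ gives a predicate on chunks: $[\theta](c)$ means that some position of chunk $c$ satisfies $\theta$.

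**Lemma 3.** From $\Phi$ one can compute a first-order sentence $\alpha$ about the ordered set of chunks with finitely many predicates $[\theta]$, such that $\alpha$ and $\Phi$ agree for every $L$ and every code of span at most $L$.

The sentence $\alpha$ does not depend on $L$. So a fixed automaton can check it, while the predicates $[\theta]$ are evaluated in a sliding window of $O(L)$ letters. This gives the main result.

**Theorem 3.** Let $\mathcal A$ be any refinable semantics. For every $t$, it has a sound and $t$-complete model with history $t$ and $2^{O(t\log t)}$ states. The states are stored in $O(t\log t)$ bits. Whether a chosen move is enabled, and the resulting state, are computed by a Boolean circuit that can be generated in time $t^{O(1)}$.

In particular, the read-values axiom of [1], in which $\mathsf{hb}$ occurs only positively, can be converted for programs of unbounded length.

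Example 3 of [1] argues that extensibility is needed, because a model must order two events before it reads an instruction that may forbid that order. This shows that some runs may have to be abandoned. The definitions of [1] permit this, since only accepting runs count, and the construction there also has a rejecting state. A model can choose the order, remember the operations involved, and reject if a forbidding instruction arrives.

## VI. Removing the Reordering Bound

Bounded width is more liberal than $t$-boundedness.

**Example 1.** Take two cores, at least two stages, and the following axiom: if $x_1<_rx_2<_rx_3<_rx_4$, then every event of $x_1$ precedes every event of $x_4$. Valid traces have width at most $3$. No single $t$ bounds them all, because one core can stall within an instruction while the other runs on.

A sliding window no longer suffices, so we choose what to store differently. Let $u$ be an $h$-legal word, and let $Z_0$ consist of the positions of the instructions still buffered after $u$. Obtain $Z_{r+1}$ from $Z_r$ by adding all positions of each completed instruction whose hull meets $Z_r$.

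The *$r$-skeleton* of $u$ is the structure induced on $Z_r$, with $Z_0,\dots,Z_r$ marked. The *$r$-gaps* are the $|Z_r|+1$ possibly empty intervals left when $Z_r$ is removed from $u$. At most $nh$ hulls contain any one position, and an instruction has at most $s+1$ positions. Hence, for fixed $r$,
$$|Z_r|=O(h^{r+1}).\tag{1}$$

The *future* of $u$ is the set of words $v$ for which $uv$ is a valid $h$-code.

**Lemma 4.** There is a computable $D$, independent of $h$, such that the future of $u$ is determined by its $(D-1)$-skeleton together with $O(1)$ computable bits for each point of the skeleton and each $(D-1)$-gap.

**Theorem 4.** Call a model *$h$-maximal* for a refinable semantics if it has history $h$ and generates exactly the valid traces of width at most $h$.

(a) For every refinable semantics, one can construct $h$-maximal models with $2^{h^{O(1)}}$ states.

(b) If the axioms are universal with at most $k$ variables each, then $2^{O(h^{\sqrt{2k}+2})}$ states suffice.

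(c) For each $k\ge15$, some universal, extensible, refinable semantics with at most $k$ variables per axiom requires $2^{\Omega(h^{\sqrt k/2-1})}$ states in every $h$-maximal model.

By Lemma 2(a), an $h$-maximal model generates everything that any sound model with history $h$ generates.

## VII. Deciding Exact Conversion

Theorem 4 reduces exact conversion to a question about width. For $\exists^*\forall^*$ axioms, unbounded width has a small certificate.

Let $e$ be the total number of existential variables in the axioms, and let $k\ge3$ bound the number of universal variables in each axiom. The *subtrace* on a set of instructions is obtained by deleting all others and renumbering labels. A subtrace of a valid trace is valid if it retains witnesses for the existential variables of every axiom.

**Definition 2 (Pump).** A *pump* is a valid trace whose instructions are a set $W$ and $k$ further instructions $x_1<_r\dots<_rx_k$, such that:

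1. $|W|\le e+1$, and $W$ contains witnesses for every axiom;
2. some $z\in W$ has $x_k<_rz$ and $\mathrm{start}(z)<\mathrm{end}(x_1)$;
3. for all $a<b$, the map that fixes $W$ and sends $(x_a,x_b)$ to $(x_1,x_2)$ is an isomorphism of subtraces.

**Lemma 5.** The valid traces of an $\exists^*\forall^*$ semantics have unbounded width if and only if there is a pump.

**Theorem 5.** Consider refinable semantics, with relations on operations given as tables.

(a) A sound and complete finite-state, bounded-history model exists if and only if the valid traces have bounded width. The least possible history is their largest width.

(b) For $\exists^*\forall^*$ axioms, deciding whether such a model exists is $\Pi_2^p$-complete, and hardness holds already for universal axioms. When a model exists, one with least history can be constructed.

(c) For semantics consisting of universal axioms and two axioms with prefix $\forall\exists$, the problem is undecidable.

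## VIII. Related Work

The closest work is [1], whose definitions we use. Encoding behaviours of bounded width as words and applying Büchi's theorem [3] is an established method. Henriksen et al. [9] relate regular languages of message sequence charts to bounded channels and monadic second-order logic. Coget and Lozes [10] translate logical specifications of replicated-data histories into word automata, and Conrado and Pavlogiannis [11] use bounded treewidth for weak memory. Given Lemma 2, the mere existence of finite models in Theorems 3 and 4 is an instance of this method. Our size bounds need Lemmas 3 and 4, whose proofs adapt the distinction between near and far variables in Gaifman's locality theorem [4]. Conrado et al. [12] also avoid the generic non-elementary cost, for robustness against memory models written in Kleene algebra with tests.

Theorem 5 has a counterpart for permutations. A finitely based class has a regular insertion encoding exactly when its number of slots is bounded, and this can be tested through unavoidable patterns [13, 14]. Lemma 5 uses Ramsey's method for $\exists^*\forall^*$ sentences [6]. Theorem 1 reflects the known fact that existentially quantified binary relations can define non-regular word languages [15].

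## IX. Conclusion

Of the three hypotheses in the conversion theorem of [1], only refinability is needed, and removing the other two does not increase the optimal order $t\log t$ of the number of state bits. For refinable semantics, width determines when exact conversion is possible. Our size bounds treat the axioms as fixed. Their constants can be very large when quantifiers alternate often, and we have not evaluated the constructions on hardware designs.

## Appendix A. Proofs of the Impossibility Results

### A.1 Proof of Lemma 1

For each $a$, choose an accepting run generating $\sigma_{aa}$, and cut it when the head first reaches the displayed operation $o$. Record the control state, the number of events emitted, and the set of labels in the buffer. The right side of the claimed inequality bounds the number of possible records.

Suppose that $a\ne b$ have the same record. On the program $u_a\,o\,v_b$, follow the run for $a$ up to the cut and the run for $b$ afterwards. Every transition is enabled, because transitions see only the control state and the heads. The buffer is always sorted by label, so each action addresses the same label as in the run being followed. The model therefore generates $\sigma_{ab}$, a contradiction. ∎

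### A.2 Proof of Theorem 1

Take $\mathbb O=\{0,1,2,\#\}$ and stages $\mathsf S,\mathsf T,\mathsf U$. Define
$$N(x,y):=x<_ry\wedge\neg\mathsf{hb}(x.\mathsf T,y.\mathsf S),\qquad M(x,y):=x<_ry\wedge\neg\mathsf{hb}(x.\mathsf T,y.\mathsf U).$$
The axioms are the universal closures of:

1. $N(x,y)\wedge\mathrm{op}(x)=\mathrm{op}(y)=\#\ \Rightarrow\ M(x,y)$;
2. $N(x',x)\wedge M(x,y)\wedge N(y,y')\ \Rightarrow\ M(x',y')$;
3. $M(x,y)\ \Rightarrow\ \mathrm{op}(x)=\mathrm{op}(y)$.

In $G'\triangleright G''$, neither $N$ nor $M$ relates instructions of different parts. An assignment satisfying a premise thus lies within one part, so the axioms are extensible.

For $a,b\in\{0,1,2\}^\ell$, consider the program $a\,\#\#\,\mathrm{reverse}(b)$. Number its instructions $1,\dots,m$, where $m=2\ell+2$. Let $\sigma_{ab}$ be the trace
$$1.\mathsf S,\quad 2.\mathsf S,\,1.\mathsf T,\,1.\mathsf U,\quad 3.\mathsf S,\,2.\mathsf T,\,2.\mathsf U,\quad\dots,\quad m.\mathsf T,\,m.\mathsf U.$$
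Instruction $x$ ends before $x+2$ starts, and only equal or consecutive instructions are coupled. So $\sigma_{ab}$ is $3$-bounded.

Suppose that $\sigma_{ab}$ linearizes a valid graph. Since $(x+1).\mathsf S$ precedes $x.\mathsf T$, that graph satisfies $N(x,x+1)$ for all $x<m$. Axioms 1 and 2 give $M(x,m+1-x)$ for all $x\le\ell+1$. Axiom 3 then gives $a=b$.

Conversely, let $a=b$. Take the edges $x.\mathsf T\to y.\mathsf S$ for $y\ge x+2$, and the edges $x.\mathsf T\to y.\mathsf U$ for $x<y$ with $x+y\ne m+1$. All point forward in $\sigma_{aa}$, and there is no path of length two. Hence $N$ is the successor relation, and $M$ consists of the pairs $x<y$ with $x+y=m+1$. This graph is valid.

A sound and $3$-complete model thus generates $\sigma_{ab}$ exactly when $a=b$. Lemma 1 gives $3^\ell\le|Q|(6\ell+7)2^\ell$, which fails for large $\ell$. ∎

### A.3 Proof of Theorem 2

Take stages $\mathsf S,\mathsf T$, the axioms $\mathrm{Tot}$, and
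$$\forall x\ \mathsf{hb}(x.\mathsf S,x.\mathsf T),\qquad\forall x,y\ \bigl(\mathsf{hb}(x.\mathsf S,y.\mathsf S)\Rightarrow\mathsf{hb}(x.\mathsf T,y.\mathsf T)\bigr).$$
The implication holds whenever $x,y$ lie in different parts of $G'\triangleright G''$, so the semantics is extensible.

Fix a single-core program with $t$ instructions. All its traces are $t$-bounded. For each permutation $\pi$, the model must generate the trace listing all $\mathsf S$ events in order $\pi$ and then all $\mathsf T$ events in order $\pi$.

Just after the last $\mathsf S$ event, every instruction has been fetched and none has been dropped. So $h\ge t$, and the configuration at that moment is determined by the control state. If two permutations gave the same state, the model would generate the $\mathsf S$ events of one followed by the $\mathsf T$ events of the other. That trace is invalid, so $|Q|\ge t!$. ∎

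## Appendix B. Proofs for the Main Conversion

### B.1 Proof of Lemma 2

(a) When the first event of $z$ is emitted, every $x\le_rz$ has been fetched. Those with $\mathrm{end}(x)\ge\mathrm{start}(z)$ are still in the buffer.

(b) Fetch as late as possible: just before the first event of $z$, fetch all unfetched $x\le_rz$. After a nonempty batch of fetches, the buffer is exactly the set counted for $z$ in Definition 1. This proves the first claim.

By the first condition of $t$-boundedness, a $t$-bounded trace has width at most $t$. Suppose that $x$ is fetched in the batch for $z$. Every event in the hull of $x$ occurs during $J(z)$, so it belongs to an instruction coupled with $z$. By the second condition there are at most $nt$ such instructions, contributing at most $nts$ events. An instruction fetched within the hull is either one of these, or is still buffered when the hull ends. So the hull contains at most $2nt$ fetches.

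(c) The control stores the automaton's state and the stages emitted for each buffer entry. It repeatedly chooses a legal letter and advances the automaton. For $\mathsf{fetch}(c,o)$, it requires operation $o$ under head $c$ and performs $\mathsf{right}(c)$. For an $\mathsf{emit}$ letter, it performs the corresponding $\mathsf{sched}$, followed by $\mathsf{drop}$ if the entry is finished. It may enter the final state when the automaton accepts and all heads are at their end markers. ∎

### B.2 Proof of Lemma 3

A *chunk formula* has the form $\beta(\kappa(x_1),\dots,\kappa(x_m))$, where $\beta$ is first-order over the ordered chunks with predicates $[\theta]$. We show by induction that every formula is equivalent to a Boolean combination of local formulas and chunk formulas. A sentence then becomes a chunk sentence, because local formulas have free variables.

Letter predicates, $x=y$ and $x\sim y$ are local. The atom $x<y$ is equivalent to
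$$\kappa(x)<\kappa(y)\ \vee\ (\kappa(x)=\kappa(y)\wedge x<y).$$
Boolean connectives are immediate. Consider $\exists y\,\varphi(\bar x,y)$, where $\varphi$ has the required form and all its local formulas are $d$-local. We write it as a disjunction over the following cases.

*Near case: $\kappa(y)=\kappa(x_i)+\delta$ for a given $i$ and $|\delta|\le d$.* Substitute $\kappa(x_i)+\delta$, which is definable from the order, for $\kappa(y)$ in the chunk formulas. Split further according to the set
$$I=\{j:|\kappa(x_j)-\kappa(x_i)|\le2d\}.$$
The value of $I$ is specified by a chunk formula. A local formula containing $y$ and some $x_j$ with $j\notin I$ is false.

Pass to disjunctive normal form, and move literals without $y$ outside the quantifier. Keep inside it the equation for $\kappa(y)$ and the inequalities for $j\in I$. The quantified formula then has free variables $x_j$ for $j\in I$, and is $4d$-local.

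*Far case: $|\kappa(y)-\kappa(x_i)|>d$ for all $i$.* This includes the case where $\bar x$ is empty. The condition is a chunk formula, and every local formula containing $y$ and another free variable is false. Passing to disjunctive normal form leaves quantified formulas
$$\exists y\,\bigl(\theta(y)\wedge\beta(\kappa(\bar x),\kappa(y))\bigr)$$
with $\theta$ local. Each is equivalent to the chunk formula $\exists c\,([\theta](c)\wedge\beta(\kappa(\bar x),c))$.

All steps are effective, and none depends on $L$. ∎

### B.3 Proof of Theorem 3

Take $\alpha$ from Lemma 3, and choose $d$ so that its predicates come from $d$-local formulas. By Büchi's theorem [3], a first-order sentence over finite words can be effectively translated into an equivalent deterministic finite automaton. Let $\mathcal B$ be the automaton for $\alpha$. It reads one vector of predicate values per chunk and does not depend on $t$.

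Put $L=nt(s+2)$. We describe a deterministic automaton accepting exactly the valid $t$-codes of span at most $L$. It stores:

1. for each buffer entry, its emitted stages and the distance back to its fetch;
2. the last $(2d+1)L$ letters, each with the distance back to the fetch of its instruction;
3. the current position modulo $L$, and the number of finished chunks capped at $2d+1$;
4. a state of $\mathcal B$.

Using item 1, it rejects if the word becomes illegal or some hull is bound to exceed size $L$. All stored distances are therefore less than $L$, and the state has $O(t\log t)$ bits.

Items 2 and 3 determine the structure on the window, including $\sim$ and the chunk boundaries. When chunk $c>d$ is finished, the automaton evaluates the predicates of chunk $c-d$ by exhaustive search in the window, and passes their values to $\mathcal B$.

A state is accepting if the buffers are empty and $\mathcal B$ accepts after also reading the remaining chunks, evaluated as if the word ended here. There are at most $d+1$ such chunks, and the window contains all positions needed for them. Correctness follows from Lemma 3.

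Lemma 2(c) turns this automaton into a model with history $t$ and $O(t\log t)$ state bits. The model is sound, because a valid trace is a linearization of itself. By refinability, a $t$-bounded linearization of a valid graph is a valid trace, and Lemma 2(b) gives it an accepted code. So the model is $t$-complete.

Each update and acceptance test evaluates a fixed number of fixed formulas on $O(t)$ positions. The transitions are thus computed by one algorithm running in time $t^{O(1)}$. Unrolling it gives the circuit. ∎

## Appendix C. Proofs for Bounded Width

### C.1 Locality in nested partitions

Fix $R\ge1$ and a finite signature of unary and binary relations. A *layered structure* also has equivalence relations $E_0\supseteq E_1\supseteq\cdots$, where $E_0$ is total and $E_j$ is equality for $j\ge R$. For every binary relation $B$ of the original signature and every $j\ge1$, we require
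$$\neg\,xE_jy\ \wedge\ xE_{j+1}x'\ \wedge\ yE_{j+1}y'\quad\Longrightarrow\quad\bigl(B(x,y)\Leftrightarrow B(x',y')\bigr).\tag{2}$$

A *block* is the substructure induced on an $E_1$-class, including the relations $E_j$. A formula with at least one free variable is *inner* if it is false unless its arguments lie in one block, and its value then depends only on the isomorphism type of that block with those arguments. An *$m$-colour* is an inner first-order formula in one variable that is constant on every $E_m$-class.

Let $F_m$ be the set of formulas built by Boolean connectives and quantifiers from these *generators*:

- the $m$-colours;
- $xE_jy$, for $j\le m$;
- $\neg\,xE_jy\wedge B(x,y)$, for $1\le j<m$.

We have $F_m\subseteq F_{m+1}$. By (2), every formula in $F_m$ is *$E_m$-invariant*: replacing an argument by an $E_m$-equivalent element preserves its value.

**Lemma 6.** Every sentence of quantifier rank $q$ in the original signature is effectively equivalent, on layered structures, to a sentence of $F_D$ with $D=2^{q+1}$. In particular, $D$ does not depend on $R$.

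*Proof.* For $0\le r\le R$, an *$(r,d)$-piece* is a formula of $F_{r+d}$ which, if $r\ge1$, is inner and forces its free variables to be pairwise $E_r$-equivalent. We show that a formula of rank $p$ is a Boolean combination of $(r,2^{p+1})$-pieces, with $r$ varying and no new free variables. This suffices, since a piece without free variables has $r=0$.

An atom in one variable is an $R$-colour, and $x=y$ is $xE_Ry$. An atom $B(x,y)$ is equivalent to
$$\bigl(xE_Ry\wedge B(x,x)\bigr)\ \vee\ \bigvee_{r<R}\bigl(xE_ry\wedge\neg\,xE_{r+1}y\wedge B(x,y)\bigr),$$
whose disjuncts are pieces with $d=2$. Boolean connectives are immediate.

Consider $\exists y\,\varphi(\bar x,y)$, where $\varphi$ is a Boolean combination of $(r,d)$-pieces. Suppose first that $\bar x$ is nonempty. Split into cases according to:

- the largest $\ell\le R$ such that $y$ is $E_\ell$-equivalent to a member of $\bar x$;
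- an index $i$ with $yE_\ell x_i$;
- the set $I=\{j:x_jE_ax_i\}$, where $a=\max(0,\ell-d)$.

The value of $I$ is specified by a Boolean combination of pieces without $y$. Given $I$, the case is described by
$$\gamma:=\ yE_\ell x_i\ \wedge\ \bigwedge_{j\in I}x_jE_ax_i\ \wedge\ \bigwedge_{j\in I}\neg\,yE_{\ell+1}x_j,$$
with the last conjunction omitted if $\ell=R$. Indeed, for $j\notin I$, the element $y$ is not even $E_a$-equivalent to $x_j$.

Within this case, an $(r,d)$-piece containing $y$ is of one of three kinds.

1. If $r+d\le\ell$, invariance lets us replace $y$ by $x_i$.
2. If $\ell-d<r\le\ell$, the piece lies in $F_{\ell+d}$. Since $r\ge a$, it is false if it contains some $x_j$ with $j\notin I$.
3. If $r>\ell$, the piece is inner, and it is false unless $y$ is its only free variable.

Make these simplifications, pass to disjunctive normal form, and move literals without $y$ outside the quantifier. What remains has the form $\exists y\,(\gamma\wedge\mu\wedge\theta(y))$, where $\mu$ and $\theta$ are conjunctions of literals of the second and third kinds respectively. Put
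$$\chi(y):=\exists z\,\bigl(zE_{\ell+d}\,y\wedge\theta(z)\bigr).$$
This is an $(\ell+d)$-colour. Since $\gamma\wedge\mu$ is $E_{\ell+d}$-invariant, our formula is equivalent to
$$\exists y\,(\gamma\wedge\mu\wedge\chi(y))\ \in\ F_{\ell+d}\subseteq F_{a+2d}.$$
If $a\ge1$, then $\gamma$ puts $y$ and all the free variables in one $E_a$-class, and all pieces in $\mu$ are inner. The formula is then inner too. In either case it is an $(a,2d)$-piece.

If $\bar x$ is empty, use the same argument with $\ell=a=0$ and $\gamma$ true. ∎

### C.2 Proof of Lemma 4

Let $q$ be the rank of $\Phi$, and put $D=2^{q+1}$ and $R=D+1$. Let $\Psi\in F_D$ be the sentence given by Lemma 6.

We make each code $uv$ a layered structure. For $1\le j\le D$, the $E_j$-classes are the nonempty $(j-1)$-gaps of $u$, together with singletons for all other positions of $uv$.

Condition (2) holds for $<$ because the classes are intervals. For $\sim$ it is trivial when $j\ge D$. For $1\le j<D$, we claim that
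$$x\sim y\ \wedge\ \neg\,xE_jy\quad\Longrightarrow\quad\text{each of }x,y\text{ lies in }Z_j\text{ or in }v.\tag{3}$$
This is clear if their instruction is not completed in $u$. Otherwise $x\ne y$ do not lie in a common $(j-1)$-gap, so the instruction's hull meets $Z_{j-1}$. This proves (3). The positions in (3) are singleton $E_{j+1}$-classes, so (2) follows.

A block is either a singleton or a $0$-gap of $u$. Hence colours at positions of $u$ do not depend on $v$, and can be computed from any completion of $u$ to a code. A colour at a position of $v$ depends only on the letter there.

Record the $(D-1)$-skeleton of $u$ and which $(D-1)$-gaps are nonempty. On each skeleton point and nonempty gap, also record the finitely many colours that occur as generators in $\Psi$.

Suppose that $u$ and $u'$ have the same record. The $0$-skeleton determines the buffers and the stages already emitted. So the same words $v$ complete $u$ and $u'$ to codes, and each position of $v$ belongs to corresponding instructions in the two codes.

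Match the $E_D$-classes of $uv$ and $u'v$ using the record and the identity on $v$. This bijection preserves the recorded colours, the relations $E_j$ for $j\le D$, and the order between distinct classes. By (3), it also preserves the generators involving $\sim$. Induction on subformulas, using $E_D$-invariance, shows that $\Psi$ has the same value on both codes. So $u$ and $u'$ have the same future. ∎

### C.3 Proof of Theorem 4(a)

By (1), the record of Lemma 4 takes $O(h^D\log h)$ bits. Explore legal words starting from the empty word, and keep one representative for each record found. On a letter $a$, move from the representative $u$ to the representative with the record of $ua$, or reject if $ua$ is illegal. Accept at representatives that are valid codes.

Equality of futures is preserved when a letter is appended. By induction, the representative reached on a legal word has the same future as that word. The automaton therefore accepts exactly the valid $h$-codes, and Lemma 2 gives an $h$-maximal model. ∎

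### C.4 Proof of Theorem 4(b)

It suffices to find a smaller computable record that determines the future. In a code $uv$, give *level* $0$ to the instructions not completed in $u$. The level of any other instruction is the least $r$ for which its positions lie in $Z_r$, or $\infty$ if there is none. For $r\ge1$, an instruction of level greater than $r$ lies wholly inside one $(r-1)$-gap.

Put $\rho=\lceil\sqrt{2k}\rceil$, and record the $\rho$-skeleton. Consider also each triple $(r,\Gamma,Y)$, where $1\le r\le\rho$, $\Gamma$ is an $(r-1)$-gap, and $Y$ is a set of at most $\rho-r$ instructions of level $r$, each having a position in $\Gamma$. For this triple, record the isomorphism types of all structures induced on:

- the positions of $Y$ in $\Gamma$, which are marked; and
- the positions of at most $k$ instructions lying wholly inside $\Gamma$.

Each triple needs $O(1)$ bits. For a given $r$ there are $O(h^r)$ gaps. The hull of a candidate member of $Y$ meets $Z_{r-1}$, so it contains one of the at most two points bordering $\Gamma$. There are thus at most $2nh$ candidates and $O(h^{\rho-r})$ sets $Y$. Including the skeleton, the record has $O(h^{\rho+1}\log h)=O(h^{\sqrt{2k}+2})$ bits.

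Let $u,u'$ have the same record. As before, the same words $v$ complete them. Suppose that a set $X$ of at most $k$ instructions violates an axiom in $uv$. For some $r\in\{1,\dots,\rho\}$, at most $\rho-r$ members of $X$ have level $r$. Otherwise we would have $|X|\ge\rho(\rho+1)/2>k$.

Map the members of $X$ of level at most $r$ into $u'v$ by the skeleton isomorphism and the identity on $v$. For each $(r-1)$-gap $\Gamma$, let $Y$ consist of the level-$r$ members of $X$ with a position in $\Gamma$. The record for $(r,\Gamma,Y)$ supplies copies of the members of $X$ lying wholly inside $\Gamma$. These copies lie in the corresponding gap of $u'$ and are placed in the same way relative to the image of $Y$.

The combined map preserves letters and $\sim$. It preserves order within a gap by the recorded type, and all other order comparisons by the skeleton isomorphism. So its image violates the same axiom in $u'v$. By symmetry, $u$ and $u'$ have the same future. ∎

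### C.5 Proof of Theorem 4(c)

*Encoding two functions.* Take stages $\mathsf{In},\mathsf{Out},\mathsf F,\mathsf G$. Define the *pointer*
$$x\to_{\mathsf F}y:=\mathsf{hb}(y.\mathsf{In},x.\mathsf F)\wedge\mathsf{hb}(x.\mathsf F,y.\mathsf{Out}),$$
and define $\to_{\mathsf G}$ likewise. Let $f,g$ be functions on a finite set of instructions. The *segment* of $y$ lists $y.\mathsf{In}$, then all $x.\mathsf F$ with $f(x)=y$ and all $x.\mathsf G$ with $g(x)=y$, then $y.\mathsf{Out}$. Concatenating the segments in any order gives a trace whose pointers are exactly $f$ and $g$.

*The semantics.* Put $d=\lfloor\sqrt{k+1}\rfloor-1\ge3$ and $\mathbb O=\{0,1,\#\}$. For $1\le j\le d$, write $\tau_j=f^{j-1}gf^{d-j}$. The axioms are $\mathrm{Tot}$ and the statement
$$\mathrm{op}(x),\mathrm{op}(y)\in\{0,1\}\ \wedge\ \bigwedge_{j=1}^d\tau_j(x)=\tau_j(y)\quad\Longrightarrow\quad\mathrm{op}(x)=\mathrm{op}(y).$$
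To write this universally, use one variable for each subterm, put the corresponding pointers in the premise, and use the same variable for $\tau_j(x)$ and $\tau_j(y)$. Variables may coincide. This takes $2d+d(d+1)-d=d^2+2d\le k$ variables.

The pointers in the premise connect all the variables, and no pointer joins the two parts of $G'\triangleright G''$. So the semantics is extensible.

*The traces.* Take two complete $b$-ary trees of depth $d$, left and right, and identify their roots. The instructions are the nodes, together with *wires* $(\nu,1),\dots,(\nu,b)$ for each non-leaf node $\nu$. If $\nu'$ is the $a$-th child of $\nu$ in either tree, set
$$f(\nu')=\nu,\qquad g(\nu')=(\nu,a),\qquad f((\nu',c))=(\nu,c),$$
the last for all wires of $\nu'$. On all remaining arguments, $f$ and $g$ are the identity. For a leaf $x$ with address $a_1\cdots a_d$, the value $\tau_j(x)$ is then the root's wire number $a_j$.

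The *group* of a node consists of the node followed by its wires. List the segments group by group: first the left tree without the root in depth-first order, then the root, then the right tree without the root in depth-first order. Put all instructions on one core, ordered by their first events.

For $\alpha,\beta:\{1,\dots,b\}^d\to\{0,1\}$, give the left leaves operations according to $\alpha$ and the right leaves operations according to $\beta$. Give all other instructions the operation $\#$. The resulting trace $\sigma_{\alpha\beta}$ is valid exactly when $\alpha=\beta$.

*Their width.* With this program order, the width is at most the largest number of intervals $[\mathrm{start}(x),\mathrm{end}(x)]$ containing one position. For a non-leaf node $\nu$, the segments of its group and its descendants' groups form an interval. This interval contains every event of every instruction in a child's group.

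A position lies in at most $d$ such intervals. A node has at most $2b$ children, and a group has at most $b+1$ members. Counting the root's group separately, the width is at most
$$2db(b+1)+b+1\le6db^2.$$

*The count.* For large $h$, take $b=\lfloor\sqrt{h/(6d)}\rfloor$. An $h$-maximal model generates $\sigma_{\alpha\beta}$ exactly when $\alpha=\beta$. The program has $m=O(b^d)$ instructions, and the root comes after all left leaves and before all right leaves. Lemma 1, cutting at the root, gives
$$\log_2|Q|\ \ge\ b^d-\log_2(4m+1)-h\log_2(m+1)\ =\ \Omega(h^{d/2}),$$
because $d\ge3$. Finally, $d/2\ge\sqrt k/2-1$. ∎

## Appendix D. Proofs for Exact Conversion

### D.1 Proof of Lemma 5

Suppose that width is unbounded. Take a valid trace and an instruction $z$ with sufficiently many $x<_rz$ satisfying $\mathrm{end}(x)>\mathrm{start}(z)$. Let $W$ consist of $z$ and witnesses for all axioms.

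Colour each pair $x<_rx'$ of these instructions outside $W$ by the isomorphism type of the subtrace on $W\cup\{x,x'\}$, with all its instructions named. The number of colours is bounded independently of the trace. By Ramsey's theorem [6], a sufficiently large set whose pairs have boundedly many colours contains $k$ elements whose pairs all have one colour. These elements and $W$ form a pump.

Conversely, take a pump. Since $k\ge3$, condition 3 implies that all $x_a$ have the same type over $W$. For $m\ge k$, replace them by $y_1,\dots,y_m$ with the same core and operation. Define program order and event order pairwise, by relating $(W,y_a,y_b)$ as $(W,x_1,x_2)$ whenever $a<b$. These definitions agree on overlaps, because the $x_a$ have the same type over $W$.

Any $k$ of the $y_a$, together with $W$, form a copy of the pump. Transitivity involves at most three instructions, so we have defined a program and a trace. Each axiom has at most $k$ universal variables, so it holds with its old witnesses. Every $y_a$ satisfies $y_a<_rz$ and ends after $z$ starts. The width is therefore at least $m+1$. ∎

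### D.2 Proof of Theorem 5

(a) Necessity is Lemma 2(a), and sufficiency is the construction for Theorem 4(a), which works for every finite $h$.

(b) A pump has polynomial size. Once it and its witnesses are guessed, the universal parts of the axioms can be checked in coNP, and the other conditions in polynomial time. By Lemma 5 and part (a), non-existence of a model is in $\Sigma_2^p$.

Suppose that there is no pump. By passing to a subtrace, a valid trace of width greater than $w$ exists if and only if one exists with at most $w+1+e$ instructions. Testing $w=0,1,\dots$ therefore finds the largest width, and Theorem 4(a) supplies the model.

For hardness, we use that truth of formulas $\exists p_1\cdots p_a\,\forall q_1\cdots q_b\ \psi$, with $\psi$ propositional, is $\Sigma_2^p$-complete [7]. Take one core, one operation and stages $\mathsf S_0,\dots,\mathsf S_a$. The axioms are $\mathrm{Tot}$ and, over distinct variables,
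$$\forall x,y_1,y_1',\dots,y_b,y_b'\quad\psi\bigl[\,p_j:=\mathsf{hb}(x.\mathsf S_0,x.\mathsf S_j),\ \ q_j:=y_j<_ry_j'\,\bigr].$$

If the quantified formula is true, let each instruction order its stages according to a successful assignment to the $p_j$. Executing the instructions one at a time in reverse program order gives valid traces of every width.

If it is false, no trace with at least $2b+1$ instructions is valid. Indeed, fix any $x$ and choose $b$ disjoint pairs among the other instructions. The pairs can be oriented to give the $q_j$ values that falsify $\psi$. Thus a model exists exactly when the quantified formula is false.

(c) It is undecidable whether a finite set of Wang tiles tiles some finite torus [8]. Given a tile set, take it as $\mathbb O$, and use one core with the stages and pointers of §C.5. The axioms are $\mathrm{Tot}$, the two axioms
$$\forall x\,\exists y\ x\to_{\mathsf F}y,\qquad\forall x\,\exists y\ x\to_{\mathsf G}y,$$
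and universal sentences stating that:

- each instruction has at most one target under each pointer;
- the resulting functions $f$ and $g$ commute;
- the tile of $f(x)$ fits to the right of the tile of $x$, and the tile of $g(x)$ fits above it.

If some torus can be tiled, then so can arbitrarily large tori with both sides at least $2$. Encode their two translations as in §C.5. The axioms do not mention $<_r$, so the instruction owning the first event may be placed last in program order. The width then equals the number of instructions, and is unbounded.

Conversely, suppose that a valid trace contains an instruction $x$. Then $(a,b)\mapsto\mathrm{op}(f^ag^bx)$ tiles the quadrant. Since the trace is finite, there are $m,p\ge1$ with $f^{m+p}=f^m$ and $g^{m+p}=g^m$. The square $m\le a,b<m+p$ therefore tiles a torus. So if no torus can be tiled, only the empty trace is valid.

By part (a), a model exists exactly when no torus can be tiled. ∎
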